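\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bl}{\mathbf l}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} #2\par\noindent}

\title{Sharp Marcinkiewicz and Iterated Logarithm Laws for Outer Products of Heavy-tailed, Long-range Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_k=X_k\bar X_k^T$ be the outer product of two linear processes with polynomially decaying coefficients. We find all moment and decay exponents that guarantee the Marcinkiewicz law $n^{-1/p}\sum_{k\le n}(D_k-D)\to0$ a.s., $1<p<2$, including the critical ones. Finite variance is not assumed, and the moment condition on the products of innovations is necessary and sufficient. The decoupling of heavy tails from long memory found by Kouritzin and Sadeghi turns out to fail when the variance is infinite. For finite variance we prove a law of the iterated logarithm in each of the three memory regimes, with necessary and sufficient moment conditions and explicit constants. Applications are given to products of any number of linear processes, to polynomials and to autocovariances.
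\end{abstract}

\noindent{\bf MSC:} 60F15; 60G10, 62M10.\\
{\bf Keywords:} linear process, Marcinkiewicz strong law, law of the iterated logarithm, heavy tails, long-range dependence, covariance.

\section{Introduction}

We study the matrices $D_k=X_k\bar X_k^T$ built from two-sided linear processes
\[
X_k=\sum_{l\in\mathbb Z}C_{k-l}\Xi_l,\qquad \bar X_k=\sum_{l\in\mathbb Z}\bar C_{k-l}\bar\Xi_l .
\]
The pairs $(\Xi_l,\bar\Xi_l)$ are i.i.d.\ centered random vectors, and $\Xi_l$ may depend on $\bar\Xi_l$ in any way. Our standing assumption is
\begin{equation}\label{A}
E|\Xi_0|^a+E|\bar\Xi_0|^{\bar a}<\infty,\qquad
\sup_l\big(|l|^\sigma\|C_l\|+|l|^{\bar\sigma}\|\bar C_l\|\big)<\infty,
\end{equation}
where $a,\bar a\in(1,2]$, $\sigma>1/a$ and $\bar\sigma>1/\bar a$. Both series then converge almost surely. The coefficients need not be summable, and $D_k$ need not have a variance.

Sums of such matrices are the sample covariances of time series analysis and the normal equations of regression. Their almost sure rate of convergence is expressed by the Marcinkiewicz strong law of large numbers (MSLLN)
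\begin{equation}\label{MZ}
\lim_{n\to\infty}n^{-1/p}\sum_{k=1}^n(D_k-D)=0\quad\text{a.s.}
\end{equation}
Kouritzin and Sadeghi \cite{KS} proved \eqref{MZ} for $a=\bar a=2$ and $p<2\wedge\alpha\wedge(2-\sigma-\bar\sigma)^{-1}$, where the products of innovations have tails $O(t^{-\alpha})$. Kouritzin and Paul \cite{KP} extended this to more factors, with the same statement for two. Both papers require finite variances and stop short of every boundary of their range.

Our aim is to remove these restrictions. The relevant exponent is
\[
H=1+\frac1a+\frac1{\bar a}-\sigma-\bar\sigma .
\]
We show that \eqref{A}, together with a $p$th moment for the products of innovations, guarantees \eqref{MZ} exactly when
\begin{equation}\label{cond}
p\le a\wedge\bar a,\quad\text{and either}\quad H<\frac1p\quad\text{or}\quad
\Big(H=\frac1p\ \text{ and }\ \{a,\bar a\}\cap(p,2)\ne\emptyset\Big).
\end{equation}
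For finite variance we then find the true order of the sums. It is $n^H\log\log n$, $(n\log n\log\log n)^{1/2}$ or $(n\log\log n)^{1/2}$ according as $H>\frac12$, $H=\frac12$ or $H<\frac12$.

As in \cite{KS}, we split $D_k$ into diagonal terms, containing $\Xi_l\bar\Xi_l^T$, and off-diagonal terms. The difference lies in the second part. We bound its running maximum by a single positive square function, and estimate that function one dyadic scale at a time. No logarithm is lost and no extra moment is needed, so the boundary cases can be reached.

\section{Background}

Lower-case letters $x_k,c_l,\xi_l,d_k$ denote the scalar versions of $X_k,C_l,\Xi_l,D_k$.

\subsection{Partial sums}
Louhichi and Soulier \cite{LS} treated $\sum_{k\le n}x_k$ for symmetric $\alpha$-stable innovations. If $\sum|c_l|^s<\infty$ with $1\le s<\alpha$, they obtain the MSLLN for $1/p>1-1/s+1/\alpha$, a condition in which tails and memory interact. Grahovac, Kevei and Mihal\v ci\'c \cite{GKM} recently proved Marcinkiewicz laws for mixed moving averages. Lai and Wei \cite{LW} proved laws of the iterated logarithm (LIL) for linear processes with a moment of order above two. These results concern sums that are linear in the noise.

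\subsection{Non-linear functions}
Limit distributions for polynomials of a long-memory linear process are governed by the Appell rank \cite{AT,GS}, and stable limits appear under heavy tails \cite{V}. The strongest MSLLN known to us is that of \cite{KP}, for products of $s$ linear processes with decay exponents $\sigma_i$. It assumes moments of order $s\vee2$ for each innovation and tail bounds of index at least $\alpha$ for their products. For $s>2$ it gives $p<\alpha\wedge2/(3-2\min_i\sigma_i)$, with a larger range for even $s$ and a common symmetric innovation.

For functions of Gaussian sequences the LIL is well understood; see Mori and Oodaira \cite{MO}, Azmoodeh, Peccati and Poly \cite{APP} and, for weighted sums, Moldavskaya \cite{Mol}. The variational constants below have the form found in \cite{MO}. Our contribution there is to allow arbitrary innovations under the weakest possible moment conditions.

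\subsection{Sample covariances}
Heyde \cite{Hey} proved an LIL for sample autocorrelations on the classical scale. Under long memory, Horv\'ath and Kokoszka \cite{HK} found Gaussian, stable and Rosenblatt limits for sample autocovariances. The latter two were used in \cite{KS} to show that its exponent cannot be improved when the variance is finite. They do not give the almost sure order of growth.

\section{Main results}

We begin with the scalar case and put
\[
d_k=x_k\bar x_k,\qquad d=E[\xi_0\bar\xi_0]\sum_lc_l\bar c_l,\qquad S_n=\sum_{k=1}^n(d_k-d).
\]
All proofs are in Section \ref{proofs}.

\begin{theorem}\label{T1}
Fix $p\in(1,2)$ and $a,\bar a,\sigma,\bar\sigma$ as in \eqref{A}. Then $n^{-1/p}S_n\to0$ a.s.\ for every scalar model satisfying \eqref{A} and $E|\xi_0\bar\xi_0|^p<\infty$ if and only if \eqref{cond} holds.
\end{theorem}

\begin{remark}
For $a=\bar a=2$, condition \eqref{cond} reads $2-\sigma-\bar\sigma<1/p$. A tail bound of index $\alpha>p$ implies $E|\xi_0\bar\xi_0|^p<\infty$, so Theorem \ref{T1} contains the main theorem of \cite{KS}. When $a$ or $\bar a$ is below $2$, the tails enter $H$ and no longer decouple from the memory.
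\end{remark}

\begin{example}
Let $\xi_0,\bar\xi_0$ be independent with moments of order $3/2$, and let $\sigma=\bar\sigma=3/4$. The tail constraint alone would allow $p\le3/2$, and the finite-variance memory constraint would allow $p<2$. But $H=5/6$, and the guaranteed range is exactly $p\le6/5$, endpoint included.
\end{example}

For matrices, we can identify the moment condition for each individual model.

\begin{theorem}\label{T2}
Let $p\in(1,2)$ and assume \eqref{A} and \eqref{cond}. There is a matrix $D$ for which \eqref{MZ} holds if and only if
\[
E\big(|C_l\Xi_0|\,|\bar C_l\bar\Xi_0|\big)^p<\infty\quad\text{for every }l .
\]
In that case $D=ED_0$.
\end{theorem}

We return to scalars for the exact rate, and take $a=\bar a=2$, so that $H=2-\sigma-\bar\sigma$. Write $\LL x=\log\log(x\vee e^e)$ and, for $n\ge2$,
\[
\phi(n)=\begin{cases}2n^H\LL n,&H>\frac12,\\ (2n\log n\LL n)^{1/2},&H=\frac12,\\ (2n\LL n)^{1/2},&H<\frac12.\end{cases}
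\]
Let $\Sigma$ be the covariance matrix of $(\xi_0,\bar\xi_0)$, and set
\begin{gather*}
\zeta_l=\xi_l\bar\xi_l-E\xi_0\bar\xi_0,\qquad v(t)=E[\zeta_0^2;|\zeta_0|\le t],\qquad \rho(h)=\sum_jc_j\bar c_{j-h},\\
\mathcal V(x,y)=(x^2+y^2)E\xi_0^2\,E\bar\xi_0^2+2xy(E\xi_0\bar\xi_0)^2 .
\end{gather*}
We say that $(c_l)$ has \emph{profile} $f$ if $|l|^\sigma c_l\to\kappa_\pm\in\mathbb R$ as $l\to\pm\infty$, and $f(u)=\kappa_\pm|u|^{-\sigma}$ for $\pm u>0$.

\begin{theorem}\label{T3}
Assume \eqref{A} with $a=\bar a=2$. Then $S_n=O(\phi(n))$ a.s.\ if and only if both of the following hold:
\begin{itemize}
\item[(M1)] $\sum_nP(|\zeta_0|>\phi(n))<\infty$, unless $c_l\bar c_l=0$ for all $l$;
\item[(M2)] $\rho(0)^2v(t)$ is $O(\log t)$ if $H=\frac12$, and is bounded if $H<\frac12$.
\end{itemize}
Otherwise $\limsup|S_n|/\phi(n)=\infty$ a.s. Under (M1) and (M2), $\limsup S_n/\phi(n)$ equals a.s.\ the following constant $\lambda\ge0$.
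\begin{itemize}
\item[(a)] If $H>\frac12$ and the coefficients have profiles $f,\bar f$, then
\[
\lambda=\sup\Big\{\int_0^1(f*g)(\bar f*\bar g)\,dt:\ (g,\bar g)^T=\Sigma^{1/2}w,\ \|w\|_{L^2(\mathbb R;\mathbb R^2)}\le1\Big\}.
\]
\item[(b)] If $H=\frac12$, the coefficients have profiles $f,\bar f$, and $\rho(0)^2v(t)=o(\log t)$, then $\lambda^2=\mathcal V(\rho_+,\rho_-)$, where $\rho_\pm=\int_{\mathbb R}f(u)\bar f(u\mp1)\,du$.
\item[(c)] If $H<\frac12$, then $\lambda^2=\rho(0)^2E\zeta_0^2+\sum_{h\ge1}\mathcal V(\rho(h),\rho(-h))$, with $0\cdot\infty=0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $H>\frac12$, the series in (M1) converges if and only if $E(|\zeta_0|/\LL|\zeta_0|)^{1/H}<\infty$. The constant $\lambda$ is positive in all three cases when, for example, $\xi_0=\bar\xi_0$ is nondegenerate, $c_l=(1+|l|)^{-\sigma}$ and $\bar c_l=(1+|l|)^{-\bar\sigma}$. So $\phi$ cannot be lowered.
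\end{remark}

\begin{remark}
We do not treat the borderline $\sigma=1/a$, nor compute the constant in (b) when $\rho(0)^2v(t)/\log t$ has a positive upper limit. Outside \eqref{cond}, Theorem \ref{T1} provides models that fail; it does not classify individual infinite-variance laws.
\end{remark}

\subsection{Applications}

\subsubsection{Products of linear processes}
Let $x^i_k=\sum_lc^i_{k-l}\xi^i_l$ for $i\in[s]=\{1,\dots,s\}$, where the vectors $(\xi^1_l,\dots,\xi^s_l)$ are i.i.d.\ and centered. Put $m_I=E\prod_{i\in I}x^i_0$ for $I\subseteq[s]$, with $m_\emptyset=1$.

\begin{theorem}\label{T4}
Let $1<p<2$, $p\le a_i\le2$ and $\sigma_i>1/a_i$. Suppose that $E|\xi^i_0|^{a_i}<\infty$ and $\sup_l|l|^{\sigma_i}|c^i_l|<\infty$ for each $i$, and that $E\prod_{i\in B}|\xi^i_0|^p<\infty$ for each $B\subseteq[s]$. If
\[
\sum_{i\in I}\Big(\sigma_i-\frac1{a_i}\Big)>1-\frac1p\quad\text{for every nonempty $I$ with }m_{[s]\setminus I}\ne0,
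\]
then $n^{-1/p}\sum_{k\le n}\big(\prod_ix^i_k-m_{[s]}\big)\to0$ a.s.
\end{theorem}

Taking $a_i=2$ recovers \cite[Theorem 1]{KP}. Its larger ranges, for $s=2$ and in the symmetric even case, arise because $m_{[s]\setminus I}=0$ for all singletons $I$.

\subsubsection{Non-linear functions of linear processes}
In the next two statements $0<\iota=E\xi_0^2<\infty$, $\sigma\in(\frac12,1)$, and $(c_l)$ has a profile $f\not\equiv0$.

\begin{theorem}\label{T5}
Let $\Pi$ be a polynomial of degree $s\ge1$, and let $E|\xi_0|^s<\infty$. Let $m$ be the least $j\ge1$ with $E\Pi^{(j)}(x_0)\ne0$. Put $H_m=1-m(\sigma-\frac12)$ and $S^\Pi_n=\sum_{k\le n}(\Pi(x_k)-E\Pi(x_0))$.
\begin{itemize}
\item[(a)] For $1<p<2$, $n^{-1/p}S_n^\Pi\to0$ a.s.\ if and only if $E|\xi_0|^{sp}<\infty$ and $H_m<1/p$.
\item[(b)] Let $H_m>\frac12$. If $E\big(|\xi_0|^s/(\LL|\xi_0|)^{m/2}\big)^{1/H_m}<\infty$, then a.s.
\[
\limsup_{n\to\infty}\frac{|S_n^\Pi|}{n^{H_m}(2\iota\LL n)^{m/2}}=\frac{|E\Pi^{(m)}(x_0)|}{m!}\sup_{\|w\|_2\le1}\Big|\int_0^1(f*w)^m\,dt\Big|\in(0,\infty).
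\]
If this moment is infinite, so is the upper limit.
\end{itemize}
\end{theorem}

\subsubsection{Autocovariances}
Fix $h$, and let $\hat\gamma_h^{(n)}=n^{-1}\sum_{k\le n}x_kx_{k+h}$ and $\gamma_h=Ex_0x_h$. Theorems \ref{T2} and \ref{T3}, with $\bar\xi_l=\xi_l$ and $\bar c_l=c_{l+h}$, give the following.

\begin{corollary}
For $1<p<2$, $n^{1-1/p}(\hat\gamma^{(n)}_h-\gamma_h)\to0$ a.s.\ if and only if $E|\xi_0|^{2p}<\infty$ and $2-2\sigma<1/p$. If $\sigma<\frac34$ and $E(\xi_0^2/\LL|\xi_0|)^{1/(2-2\sigma)}<\infty$, then
\[
\limsup_{n\to\infty}\frac{n^{2\sigma-1}(\hat\gamma^{(n)}_h-\gamma_h)}{\LL n}=2\iota\sup_{\|w\|_2\le1}\int_0^1(f*w)^2\,dt\quad\text{a.s.}
\]
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Notation list}
We write $\br l=1+|l|$ and, unless stated otherwise, $N=2^r$. The relation $A\ll B$ means $|A|\le CB$. Constants $C,c>0$ never depend on $n$, $r$ or summation indices. The symbol $\sum'$ denotes a sum over tuples $\bl=(l_1,\dots,l_q)\in\mathbb Z^q$ with distinct entries.

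For $t\ge2$, let $\Phi_t(x)=x^t$ on $[0,1]$ and $\Phi_t(x)=tx-t+1$ on $[1,\infty)$. This function is convex and comparable to $x^t\wedge x$, and $\Phi_t(zx)\le(z+z^t)\Phi_t(x)$.

A \emph{form of order $q$} is a sum
\[
Q_n=\sum_{k=1}^nY_k,\qquad Y_k={\sum_{\bl}}'\prod_{i=1}^qb^i_{k-l_i}\eta^i_{l_i}.
\]
Here the vectors $(\eta_l^1,\dots,\eta^q_l)$ are i.i.d.\ and centered, $E|\eta^i_0|^{a_i}<\infty$ with $1<a_i\le2$, and $b^i_l\ll\br l^{-\sigma_i}$ with $\delta_i=\sigma_i-1/a_i>0$. Its exponent is $H=1-\sum_i\delta_i$. The variables $U^i_l$ are all independent, with $U^i_l$ distributed as $(\eta^i_0)^2$. We set
\[
M_r=\max_{n\le N}|Q_n|,\qquad K_n(\bl)=\sum_{k=1}^n\prod_i\br{k-l_i}^{-\sigma_i},\qquad G_r=\sum_{\bl}K_N(\bl)^2\prod_iU^i_{l_i}.
\]
In the setting of Theorems \ref{T1} and \ref{T3},
\begin{equation}\label{split}
S_n=Q_n+\Lambda_n,\qquad\Lambda_n=\sum_{k=1}^n\sum_lc_l\bar c_l\zeta_{k-l},
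\end{equation}
where $Q_n$ is the form of order two built from $(c,\xi)$ and $(\bar c,\bar\xi)$. The two definitions of $H$ agree for it.

For $q=2$ put $\theta=\sigma_1+\sigma_2-1$. We use the elementary bound
\begin{equation}\label{conv}
\sum_j\br j^{-\alpha}\br{j-h}^{-\beta}\ll\br h^{1-\alpha-\beta},\qquad \alpha,\beta<1<\alpha+\beta .
\end{equation}
If $\sigma_1,\sigma_2<1$, then for every $n$,
\begin{equation}\label{K}
K_n(l,m)\ll\br{l-m}^{-\theta}1_{\{|l|,|m|\le2n\}}+J_n(l,m),\qquad J_n(l,m)=\frac{n}{(n+|l|)^{\sigma_1}(n+|m|)^{\sigma_2}} .
\end{equation}
The first term comes from \eqref{conv}. If, say, $|l|>2n$, use $n+|l|\ll\br{k-l}$ and $\sum_{k\le n}\br{k-m}^{-\sigma_2}\ll n(n+|m|)^{-\sigma_2}$.

\subsection{A maximal inequality}

The first lemma combines standard decoupling and randomization \cite{dG} with chaining as in M\'oricz \cite{Mor}. Working conditionally on the absolute values is familiar from the theory of $U$-statistics; see \cite{CGZ,dG}.

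\begin{lemma}\label{L1}
Let $w_1,\dots,w_N$ be real kernels on $\mathbb Z^q$, with $N$ arbitrary, and let $K\ge\sum_k|w_k|$. Put
\[
M=\max_{n\le N}\Big|\sum_{k\le n}{\sum_\bl}'w_k(\bl)\prod_i\eta^i_{l_i}\Big|,\qquad G=\sum_\bl K(\bl)^2\prod_iU^i_{l_i},
\]
and suppose $E\sqrt G<\infty$. Then the series converge unconditionally in $L^1$, and
\begin{equation}\label{mom}
EM^t\le CEG^{t/2}\quad(t\ge1),\qquad E\Phi_t(M/x)\le CE\Phi_t(\sqrt G/x)\quad(t\ge2,\ x>0).
\end{equation}
If $\sqrt G\le\gamma+V$ for a constant $\gamma>0$ and a random variable $V\ge0$, then
\begin{equation}\label{tail}
P\big(M>C\gamma(\log r)^{q/2}\big)\le r^{-2}+C\,EV/\gamma,\qquad r\ge8 .
\end{equation}
The constants depend only on $q$ and $t$.
\end{lemma}

\begin{proof}
Assume first that the kernels have finite support. Let $F$ be convex and increasing.

\step{1}{Decouple and randomize.}
Give the integers independent uniform colours from $[q]$. A sum $\sum'$ is $q^q$ times the average of its restriction to the tuples in which each $l_i$ has colour $i$. Given the colours, this restriction involves only independent variables. So we may replace the $\eta^i$ in it by mutually independent copies $\tilde\eta^i$. It then becomes a conditional expectation of the full sum in the $\tilde\eta^i$, because these are centered. Jensen's inequality and symmetrization in each of the $q$ sequences give
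\[
EF(M)\le EF\big((2q)^q\max_n|\tilde Q_n|\big),\qquad\tilde Q_n=\sum_{k\le n}\sum_\bl w_k(\bl)\prod_i\varepsilon^i_{l_i}(U^i_{l_i})^{1/2},
\]
with independent random signs $\varepsilon^i_l$.

\step{2}{Chain, conditionally on the $U^i_l$.}
Let $g(n)=\sum_\bl(\sum_{k\le n}|w_k(\bl)|)^2\prod_iU^i_{l_i}\le G$. Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, the iterated Khintchine inequality gives
\[
\|\tilde Q_n-\tilde Q_m\|_t\le t^{q/2}|g(n)-g(m)|^{1/2}.
\]
At level $j$, cut $[0,G]$ into $2^j$ equal intervals, and pick one index $n$ for each interval that contains a value $g(n)$. Chaining through these indices yields, for $t\ge4$,
\[
\big\|\max_n|\tilde Q_n|\big\|_t\le Ct^{q/2}\sqrt G\sum_{j\ge0}2^{j/t-j/2}\le Ct^{q/2}\sqrt G .
\]
Thus $EF(M)\le EF(\Theta\sqrt G)$, where $E[\Theta^t\mid U]^{1/t}\le C_0t^{q/2}$ for all $t\ge4$. This gives \eqref{mom}.

For \eqref{tail}, take $t=2\log r$, $y=eC_0t^{q/2}\gamma$ and $F(x)=(x-y)_+$. Then
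\[
yP(M>2y)\le E(\Theta\gamma-y)_++E\Theta V\le ye^{-t}+C\,EV .
\]

For general kernels, \eqref{mom} and dominated convergence show that the finite partial sums are Cauchy in $L^1$. The bounds pass to the limit by Fatou's lemma.
\end{proof}

In particular, every $Y_k$ is well defined. To estimate $G_r$, put
\[
T^i_j=2^{2j\delta_i}\sum_l(2^j+|l|)^{-2\sigma_i}U^i_l,\qquad T_j=\prod_iT^i_j .
\]
Let $T_{j,v}$ be the copy of $T_j$ obtained by replacing $U^i_l$ with $U^i_{l+v2^j}$.

\begin{lemma}\label{L2}
$\displaystyle\sqrt{G_r}\ll\sum_{j=0}^r2^{jH}\Big(\sum_{0\le v<2^{r-j}}T_{j,v}\Big)^{1/2}.$
\end{lemma}

\begin{proof}
Assign $(k,\bl)$ to class $j<r$ if $2^j\le\min_i\br{k-l_i}<2^{j+1}$, and to class $r$ otherwise. This splits $K_N$ as $\sum_jK^{(j)}$.

In class $j$, if $v2^j<k\le(v+1)2^j$, then $2^j+|l_i-v2^j|\le3\br{k-l_i}$ for every $i$. For fixed $\bl$ only boundedly many $v$ occur: for $j<r$ the index $k$ is within $2^{j+1}$ of some $l_i$, and for $j=r$ there is a single $v$. Hence
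\[
K^{(j)}(\bl)^2\ll2^{2j}\sum_v\prod_i(2^j+|l_i-v2^j|)^{-2\sigma_i}.
\]
Multiply by $\prod_iU^i_{l_i}$, sum over $\bl$, and apply Minkowski's inequality to the sum over $j$.
\end{proof}

\begin{lemma}\label{L3}
Let $a_*=\min_ia_i$. Then $\sup_jET_j^{a_*/2}<\infty$. Moreover $T_j=T_j'+T_j''$, with nonnegative terms such that
\begin{itemize}
\item[(i)] $\sum_jE(T_j'')^\tau<\infty$ for $0<\tau<a_*/2$;
\item[(ii)] $\sum_jET_j'<\infty$ if $a_*<2$;
\item[(iii)] $T_j'\le C\prod_iE(\eta_0^i)^2$ if $a_*=2$, where $C$ depends only on the $\sigma_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider one factor $T=T^i_j=\sum_l\omega_lU_l$ and drop the index $i$. We have
\[
\omega_l=2^{-2j/a}(1+2^{-j}|l|)^{-2\sigma},\qquad\sum_l\omega_l^u\ll2^{j(1-2u/a)}\quad\text{for }u>1/(2\sigma).
\]
Taking $u=a/2$ and using subadditivity bounds $ET^{a/2}$. The first assertion follows by independence.

Write $T=T^-+T^+$, where $T^-$ collects the terms with $U_l\le2^{2j/a}$. For $1/(2\sigma)<\tau<a/2$, summing geometric series gives
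\[
\sum_jE(T^+)^\tau\ll\sum_j2^{j(1-2\tau/a)}E[U^\tau;U>2^{2j/a}]\ll EU^{a/2}.
\]
If $a<2$, the same computation gives $\sum_jET^-<\infty$, so $\sum_jE(T\wedge T^\tau)<\infty$. In this case put $\beta=1$.

If $a=2$, then $ET^-\le\mu:=CEU$, and
\[
\sum_j\Var T^-\ll\sum_j2^{-j}E[U^2;U\le2^j]<\infty .
\]
In this case put $\beta=3\mu$. On $\{T>\beta\}$ we have $T\le3\max(|T^--ET^-|,T^+)$, and this maximum exceeds $\mu$. Hence $T^\tau\ll|T^--ET^-|^2+(T^+)^\tau$ on that event.

In both cases $\sum_jE[T^\tau;T>\beta]<\infty$, and this persists for smaller $\tau$. If $a<2$, also $\sum_jE[T;T\le\beta]<\infty$. Now let $T_j'=\prod_iT^i_j1_{\{T^i_j\le\beta_i\}}$ and $T''_j=T_j-T'_j$, and use the independence of the factors.
\end{proof}

\subsection{Strong laws for forms}

\begin{proposition}\label{P1}
Let $1<p<2$ and $p\le a_*$. A form satisfies $Q_n=o(n^{1/p})$ a.s.\ in each of these cases:
\begin{itemize}
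\item[(a)] $H<1/p$;
\item[(b)] $H=1/p$ and $p<a_*<2$;
\item[(c)] $H=1/p$, $q=2$ and $p=a_1<a_2<2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi(x)=x\wedge\sqrt x$. This function is subadditive, and
\begin{equation}\label{psi}
\sum_{r\ge0}2^r\psi(x2^{-2r/p})\ll x^{p/2},\qquad x\ge0 .
\end{equation}
By \eqref{mom} with $t=2$, it suffices to prove $\sum_rE\psi(G_rN^{-2/p})<\infty$.

\step{1}{Case (a).}
Lemma \ref{L2} and the Cauchy--Schwarz inequality give $G_r\ll\sum_j2^{2j(H+\epsilon)}\sum_vT_{j,v}$. Choose $\epsilon>0$ with $H+\epsilon<1/p$. By \eqref{psi} and Lemma \ref{L3},
\[
\sum_rE\psi(G_rN^{-2/p})\ll\sum_j\sum_{r\ge j}2^{r-j}E\psi\big(2^{2j(H+\epsilon)}T_j2^{-2r/p}\big)\ll\sum_j2^{j(p(H+\epsilon)-1)}ET_j^{p/2}<\infty .
\]

\step{2}{Case (b).}
Choose $p/2<\tau<a_*/2$, and then $\epsilon>0$ with $\tau(2/p-\epsilon)>1$. This time we use
\[
G_rN^{-2/p}\ll\sum_{j\le r}2^{-(r-j)(2/p-\epsilon)}\sum_vT_{j,v}.
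\]
Since $\psi(x)\le x\wedge x^\tau$,
\[
E\psi(G_rN^{-2/p})\ll\sum_{j\le r}2^{(r-j)(1-\tau(2/p-\epsilon))}\big(ET_j'+E(T_j'')^\tau\big).
\]
This is summable in $r$ by Lemma \ref{L3}.

\step{3}{Case (c).}
Here $\theta=1/a_2$, which forces $\sigma_1,\sigma_2<1$. By \eqref{K},
\[
G_r\ll\sum_{|l|\le2N}U^1_lW_l+N^{2/p}T_r,\qquad W_l=\sum_h\br h^{-2/a_2}U^2_{l+h}.
\]
Grouping $h$ dyadically gives $W_0\ll\sum_jT_j^2$, where the superscript is the factor index. Lemma \ref{L3}, applied to that factor alone with $\tau=p/2$, shows that $EW_0^{p/2}<\infty$. So by \eqref{psi}, the first term contributes at most $CE(U_0^1W_0)^{p/2}<\infty$. The second contributes at most $C\sum_r(ET_r'+E\sqrt{T_r''})<\infty$.
\end{proof}

\begin{proposition}\label{P2}
Suppose that all $a_i=2$ and $H>\frac12$, and put $\phi_q(n)=n^H(2\LL n)^{q/2}$. Then
\begin{equation}\label{bLIL}
\limsup|Q_n|/\phi_q(n)\le C\prod_i\|\eta^i_0\|_2\quad\text{a.s.},
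\end{equation}
with $C$ depending only on the coefficients. If these have profiles $f_i$, then
\[
\limsup\frac{Q_n}{\phi_q(n)}=\sup_{g\in\mathcal K}\int_0^1\prod_i(f_i*g_i)\,dt\quad\text{a.s.}
\]
Here $\mathcal K=\{\Sigma^{1/2}w:\|w\|_{L^2(\mathbb R;\mathbb R^q)}\le1\}$, and $\Sigma$ is the covariance matrix of $(\eta^i_0)_i$.
\end{proposition}

\begin{proof}
\step{1}{The upper bound.}
We may assume that no $\eta_0^i$ vanishes identically. Lemmas \ref{L2} and \ref{L3}(iii) give $N^{-H}\sqrt{G_r}\le\gamma+V_r$, where $\gamma=C\prod_i\|\eta_0^i\|_2$ and
\[
V_r=C\sum_{j\le r}2^{-(r-j)H}\Big(\sum_vT''_{j,v}\Big)^{1/2}.
\]
Take $1/(2H)<\tau<1$. Then
\[
\|V_r\|_{2\tau}\ll\sum_{j\le r}2^{-(r-j)(H-1/(2\tau))}\big(E(T_j'')^\tau\big)^{1/(2\tau)},
\]
so $\sum_rEV_r^{2\tau}<\infty$ by Young's convolution inequality. Since $V_r\le\gamma+\gamma^{1-2\tau}V_r^{2\tau}$, the bound \eqref{tail} gives
\begin{equation}\label{sumLIL}
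\sum_rP\big(M_r>C\gamma\phi_q(2^r)\big)<\infty .
\end{equation}
This proves \eqref{bLIL}.

\step{2}{Convergence of the kernels.}
Let $A_n(\bl)=\sum_{k\le n}\prod_ib^i_{k-l_i}$. For $\mathbf u\in\mathbb R^q$,
\[
k_n(\mathbf u):=n^{q/2-H}A_n(\lceil n\mathbf u\rceil)=\int_0^1\prod_in^{\sigma_i}b^i_{\lceil nt\rceil-\lceil nu_i\rceil}\,dt .
\]
The integrand tends to $\prod_if_i(t-u_i)$ a.e., and is bounded by $C\prod_i|t-u_i|^{-\sigma_i}$. The $t$-integral of this bound has squared $L^2(\mathbb R^q)$ norm $C\int_0^1\int_0^1|t-t'|^{2H-2}dt\,dt'<\infty$. By dominated convergence,
\[
k_n\to k:=\int_0^1\prod_if_i(t-u_i)\,dt\quad\text{in }L^2(\mathbb R^q).
\]
The claimed constant is $\sup_{\mathcal K}\langle k,g_1\otimes\dots\otimes g_q\rangle$, which is continuous in $\Sigma$. By multilinearity and \eqref{bLIL}, we may therefore assume that the innovations are bounded.

\step{3}{Step kernels.}
Choose $k^*$ with $\|k-k^*\|_2<\epsilon$ that is a finite combination of indicators of boxes, each box being a product of $q$ pairwise disjoint bounded intervals. Put
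\[
Q_n^*=n^{H-q/2}\sum_\bl k^*(\bl/n)\prod_i\eta^i_{l_i}.
\]
Let $W$ be the interpolated two-sided walk with steps $(\eta_l^i)_i$. By Strassen's theorem in its vector form \cite{Str,Ph}, the functions $(2n\LL n)^{-1/2}W(n\,\cdot)$ are a.s.\ relatively compact for uniform convergence on bounded intervals. Their cluster set is $\{\int_0^\cdot g:g\in\mathcal K\}$. (The two half-lines are treated together as one walk in $\mathbb R^{2q}$.) Up to a vanishing error, $Q_n^*/\phi_q(n)$ is a fixed polynomial in finitely many increments of these functions. Hence
\[
\limsup Q_n^*/\phi_q(n)=\sup_{\mathcal K}\langle k^*,g_1\otimes\dots\otimes g_q\rangle\quad\text{a.s.}
\]

\step{4}{The error.}
Fix $J$, and consider the grid $n=v2^{r-J}$, $2^J\le v\le2^{J+1}$, $r\ge J$. By Step 2, the kernel of $Q_n-Q_n^*$ has $\ell^2$ norm at most $(\epsilon+o(1))n^H$. The innovations are bounded, so \eqref{tail} applies with $V=0$. Along the grid we get $\limsup|Q_n-Q_n^*|/\phi_q(n)\le C\epsilon$, with $C$ independent of $J$ and $\epsilon$.

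Between neighbouring grid points, $Q_n$ eventually oscillates by at most $C2^{-JH}\phi_q(2^r)$, by \eqref{sumLIL} and stationarity. The corresponding oscillation of $Q_n^*$, divided by $\phi_q(2^r)$, has an upper limit that tends to zero as $J\to\infty$, by the compactness in Step 3. Let $J\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{The diagonal terms}

In the next two lemmas, $\phi$ is any positive increasing regularly varying function, with index $\alpha>0$.

\begin{lemma}\label{L4}
Let $\zeta_l$ be i.i.d.\ and centered, with $\sum_nP(|\zeta_0|>\phi(n))<\infty$. Put $\Lambda_n=\sum_{k\le n}\sum_lb_l\zeta_{k-l}$ and $Z_n=\sum_{k=1}^n\zeta_k$.
\begin{itemize}
\item[(i)] If $\frac12<\alpha<1$ and $b\in\ell^1$, then $\Lambda_n=o(\phi(n))$ a.s.
\item[(ii)] If $\alpha=\frac12$ and $b_l\ll\br l^{-3/2}$, then $\Lambda_n=Z_n\sum_lb_l+o(\phi(n))$ a.s.
\end{itemize}
\end{lemma}

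\begin{proof}
For $n\le N$, write $\zeta_l=\zeta_l'+\zeta_l''$, where $\zeta'_l$ is $\zeta_l1_{\{|\zeta_l|\le\phi(N)\}}$ minus its mean. If $t\alpha>1$, summing essentially geometric series gives
\begin{equation}\label{trunc}
\sum_rN\Big(\frac{E|\zeta_0''|}{\phi(N)}+\frac{E|\zeta_0'|^t}{\phi(N)^t}\Big)\ll1+\sum_nP(|\zeta_0|>\phi(n))<\infty .
\end{equation}
The $\zeta_l''$ contribute at most $CNE|\zeta_0''|$ to the expected maxima of $|\Lambda_n|$ and $|Z_n|$, so they are negligible. By the inequalities of Minkowski and Doob, the $\zeta'_l$ contribute at most $4\|b\|_1^2NE\zeta_0'^2$ to $E\max_{n\le N}\Lambda_n^2$. This proves (i).

In (ii), let $w_{n,l}$ be the coefficient of $\zeta_l$ in $\Lambda_n-Z_n\sum b_l$. It is $\ll\br l^{-1/2}+\br{n-l}^{-1/2}$ for all $l$, and $\ll n|l|^{-3/2}$ for $|l|>2n$. So $\sum_lw_{n,l}^4\ll1$ and $\sum_lw_{n,l}^2\ll\log(2n)$. Also $E\zeta_0'^2\ll\phi(N)^{1/2}$, because $E|\zeta_0|^{3/2}<\infty$. Therefore
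\[
E\max_{n\le N}\Big(\sum_lw_{n,l}\zeta_l'\Big)^4\ll N\big(E\zeta_0'^4+r^2\phi(N)\big).
\]
After division by $\phi(N)^4$ this is summable, by \eqref{trunc}.
\end{proof}

\begin{lemma}\label{L5}
Let $\zeta_l$ be i.i.d.\ random vectors and $b_l$ linear maps. Suppose that $W_n=\sum_lb_l\zeta_{n-l}$ converges a.s.\ and that $W_n=O(\phi(n))$ a.s. Then $\sum_nP(|b_l\zeta_0|>\phi(n))<\infty$ for each $l$.
\end{lemma}

\begin{proof}
Subtracting an independent copy, we may assume that the $\zeta_l$ are symmetric, and attach independent signs to them. Condition on the $\zeta_l$. Flipping a single sign shows that $W^*=\sup_{n\ge1}|W_n|/\phi(n)$ is at least $|b_l\zeta_{n-l}|/\phi(n)$ with conditional probability at least $\frac12$. The conditional medians of $W^*$ are finite, so $\sup_n|b_l\zeta_{n-l}|/\phi(n)<\infty$ a.s. The claim follows from the second Borel--Cantelli lemma, the weak symmetrization inequality and regular variation.
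\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\step{1}{Sufficiency in Theorem \ref{T1}.}
By symmetry let $a\le\bar a$. Condition \eqref{cond} is then the union of the three cases of Proposition \ref{P1}. Since $\sigma+\bar\sigma>1$, Lemma \ref{L4}(i) with $\phi(n)=n^{1/p}$ handles $\Lambda_n$ in \eqref{split}.

\step{2}{Theorem \ref{T2}.}
Truncating the series and passing to the limit in probability shows that $D_k$ is the sum of its off-diagonal part and
\[
W_k=\sum_lC_l\Xi_{k-l}\bar\Xi_{k-l}^T\bar C_l^T .
\]
The last series converges absolutely a.s., by the Cauchy--Schwarz inequality. The entries of the summed off-diagonal part are finite sums of forms, so they are $o(n^{1/p})$ by Proposition \ref{P1}. If \eqref{MZ} holds, it follows that $W_n=o(n^{1/p})$, and Lemma \ref{L5} gives the moment condition.

Conversely, the functionals $A\mapsto(C_lA\bar C_l^T)_{ij}$ span a finite-dimensional space. Choose a basis from among them. In this basis, the functional with index $l$ has coordinates $O(\|C_l\|\|\bar C_l\|)$. So each entry of $W_k$ is a finite sum of summable moving averages of i.i.d.\ variables in $L^p$, and Lemma \ref{L4}(i) applies.

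\step{3}{Necessity of $p\le a\wedge\bar a$.}
Let $\mu_a$ be the symmetric law with
\[
P\big(|\xi|^a=2^{4^i}\big)=2^{-i-4^i},\qquad i\ge1,
\]
and the remaining mass at $0$. It has a moment of order $a$ and none of higher order.

If $p>a$, take $\xi_l\sim\mu_a$ and $\bar\xi_l=\varepsilon_l1_{\{\xi_l=0\}}$ with independent signs $\varepsilon_l$, and let $d_k=\xi_k\bar\xi_{k-1}$. Then $\xi_0\bar\xi_0=0$. But the $d_{2k}$ are i.i.d.\ with infinite $p$th moment, so the MSLLN fails. The case $p>\bar a$ is symmetric.

\step{4}{Failure in probability.}
From now on $p\le a\le\bar a$. We take $\xi_0,\bar\xi_0$ independent and symmetric, so that $E|\xi_0\bar\xi_0|^p<\infty$. We also take $c_l=\br l^{-\sigma}$ and $\bar c_l=\br l^{-\bar\sigma}$. Then $S_n=\sum_{l,m}K_n(l,m)\xi_l\bar\xi_m$. Keeping only the $k$ between $l$ and $m$ shows that
\begin{equation}\label{Klow}
K_n(l,m)\ge\br{l-m}^{-\theta},\qquad1\le l,m\le n .
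\end{equation}
Given the absolute values of the innovations, $S_n$ has second moment $\Gamma_n=\sum K_n(l,m)^2\xi_l^2\bar\xi_m^2$ and fourth moment at most $9\Gamma_n^2$. By the Paley--Zygmund inequality, $S_n^2\ge\Gamma_n/2$ with conditional probability at least $1/36$. So it is enough to have $\Gamma_n\ge n^{2/p}$ with probability bounded below along a subsequence.

Let $n=2^{i+4^i}$. Under $\mu_a$, some $l\in[1,n]$ has $|\xi_l|^a=2^{-i}n$ with probability at least $1/2$. Recall that $H=1/a+1/\bar a-\theta$.
\begin{itemize}
\item If $H>1/p$, use the laws $\mu_a$ and $\mu_{\bar a}$. Then $\Gamma_n\ge2^{-4i}n^{2H}$ with probability at least $1/4$.
\item If $H=1/p$ and $a=\bar a=2$, use random signs. Then $\Gamma_n\ge n^{2-2\theta}=n^{2/p}$.
\item If $H=1/p$, $a=p$ and $\bar a=2$, then $\theta=\frac12$. Use $\mu_p$ for $\xi_0$ and a random sign for $\bar\xi_0$. With probability at least $1/2$, $\Gamma_n\ge2^{-2i/p}n^{2/p}\log n$, and $2^{-2i/p}\log n\to\infty$.
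\end{itemize}

\step{5}{The last case, $H=1/p$ and $a=\bar a=p$.}
Here $\theta=1/p$. Give both innovations the law $\mu_p$. For $u=4^i$ and $u\le r<2u$, put $h_r=2^{2u-r-1}\le2^{r-1}$ and $\pi_i=2^{-i-u}$. Let $\nu_r$ count the pairs $(l,h)$ with
\[
3\cdot2^{r-1}<l\le2^{r+1},\qquad1\le h\le h_r,\qquad|\xi_l|^p=|\bar\xi_{l-h}|^p=2^u .
\]
The $\nu_r$ depend on disjoint blocks of innovations, so they are independent. We have
\[
E\nu_r=2^{r-1}h_r\pi_i^2=4^{-i-1},\qquad E\nu_r^2\le(1+2h_r\pi_i+E\nu_r)E\nu_r\le3E\nu_r .
\]
Thus $P(\nu_r>0)\ge4^{-i-1}/3$. There are $4^i$ values of $r$ for each $i$, so $\nu_r>0$ infinitely often, a.s.

For such a pair and $n=2^{r+1}$, \eqref{Klow} gives $K_n(l,l-h)|\xi_l\bar\xi_{l-h}|\ge(n/2)^{1/p}$. Condition on the absolute values. The four sign choices for $\xi_l$ and $\bar\xi_{l-h}$ show that $|S_n|\ge(n/2)^{1/p}$ with conditional probability at least $1/4$. Hence $P(\sup_{n\ge n_0}n^{-1/p}|S_n|\ge\frac12)\ge\frac14$ for every $n_0$, and the MSLLN fails. \qed

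\subsection{Proof of Theorem \ref{T3}}

We first show that $Q_n=O(\phi(n))$ a.s.\ using only second moments, and find the constants. For $H>\frac12$ this is Proposition \ref{P2}. So let $H\le\frac12$ in Steps 1--5. Then $\theta=1-H\ge\frac12$.

We may assume $\sigma,\bar\sigma<1$. This is automatic if $H=\frac12$, and otherwise we lower the exponents while keeping $H<\frac12$. By \eqref{conv}, $\rho(h)\ll\br h^{-\theta}$.

\step{1}{A kernel approximation.}
The coefficient of $\xi_l\bar\xi_{l+h}$ in $Q_n$, for $h\ne0$, is
\[
A_n(l,l+h)=\sum_jc_j\bar c_{j-h}1_{[1,n]}(l+j).
\]
Put $h^+=h\vee0$. The functions $1_{[1,n]}(\cdot+j)$ and $1_{[1,n]}(\cdot+h^+)$ differ at no more than $2(n\wedge|j-h^+|)$ points, and $|j-h^+|$ is either $|j|$ or $|j-h|$. For small $\epsilon>0$, Minkowski's inequality and \eqref{conv} therefore give
\begin{equation}\label{E}
\sum_l\big(A_n(l,l+h)-\rho(h)1_{[1,n]}(l+h^+)\big)^2\ll n^{1-2\epsilon}\br h^{2\epsilon-2\theta}.
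\end{equation}

\step{2}{The case $H<\frac12$.}
Let
\[
\Delta_k=\sum_{h\ge1}\big(\rho(h)\xi_{k-h}\bar\xi_k+\rho(-h)\xi_k\bar\xi_{k-h}\big).
\]
These are stationary ergodic martingale differences, with variance $\sum_{h\ge1}\mathcal V(\rho(h),\rho(-h))<\infty$. By \eqref{E}, the remainder $R_n=Q_n-\sum_{k\le n}\Delta_k$ satisfies $ER_n^2\ll n^{1-2\epsilon}$ for some $\epsilon>0$.

The remainder has stationary increments, and each $R_n$ with $n\le N$ is a sum of increments over dyadic intervals of distinct lengths. Since $\sum_j(j+1)^{-2}<2$, for every $x>0$,
\begin{align*}
\sum_rP\big(\max_{n\le N}|R_n|>2x\sqrt N\big)&\le\sum_j\sum_{r\ge j}2^{r-j}P\big(|R_{2^j}|>x(j+1)^{-2}2^{r/2}\big)\\
&\ll x^{-2}\sum_j(j+1)^42^{-j}ER_{2^j}^2<\infty .
\end{align*}
Hence $R_n=o(\sqrt n)$ a.s.

Stout \cite{St1} proved that stationary ergodic martingale differences with variance $\lambda^2$ obey the Hartman--Wintner law with constant $\lambda$. This gives $Q_n=O(\phi(n))$. If $\rho(0)^2v(t)$ is bounded, it also applies to $\Delta_k+\rho(0)\zeta_k$, whose two terms are orthogonal. So $Q_n+\rho(0)Z_n$ has the upper limit stated in (c).

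\step{3}{The case $H=\frac12$: long lags.}
In this step and the next we prove
\begin{equation}\label{crit}
\limsup|Q_n|/\phi(n)\le C\|\xi_0\|_2\|\bar\xi_0\|_2\quad\text{a.s.},
\end{equation}
with $C$ depending only on the coefficients. Normalize both variances to $1$. For each large $r$, let $B$ be a power of two with $\sqrt r\le B<2\sqrt r$, and put $N'=N/B$. Call a term $c_{k-l}\bar c_{k-m}\xi_l\bar\xi_m$ \emph{short} if $|k-l|\vee|k-m|\le N'/2$, and \emph{long} otherwise.

For fixed $l,m$, the absolute coefficients of the long terms sum over $k$ to $O(N'^{-1/2})$. To see this, sum directly over the $k$ within $N'$ of $l$ or $m$, and use the Cauchy--Schwarz inequality for the others. With \eqref{K}, the long terms thus have a majorant kernel $C\sqrt BJ_N$, and their square function is at most $CBNT_r$.

Now $T_r'\le C$ and $\sum_rE\sqrt{T_r''}<\infty$. By \eqref{tail}, the long terms contribute $O(\sqrt{BN}\log r)=o(\phi(N))$ a.s., uniformly in $n\le N$.

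\step{4}{The case $H=\frac12$: short lags.}
Cut $[1,N]$ into $B$ blocks of length $N'$. The sums of the short terms over even blocks are independent, as are those over odd blocks. Let $M^*$ be the largest absolute partial sum of short terms within one block. Its square function satisfies
\[
G^*\ll\sum_{|l|,|m|\le2N',\ |l-m|\le N'}\br{l-m}^{-1}U^1_lU^2_m ,
\]
so $E(M^*)^2\ll N'r$.

We use the Fuk--Nagaev inequality \cite{FN} in the following form. For independent centered $X_i$,
\[
P\Big(\max_k\Big|\sum_{i\le k}X_i\Big|>x\Big)\ll\sum_iE\Phi_8(|X_i|/x)+\exp\Big(-cx^2\big/\sum_iEX_i^2\Big).
\]
(Apply the usual eighth-moment version, with Etemadi's inequality, to the variables truncated at $x$ and centered. Apply Markov's inequality to the rest.) Take $x=C\sqrt{Nr\log r}$ with $C$ so large that the exponential is at most $r^{-2}$. The maxima within blocks are controlled by the same quantity $B\,E\Phi_8(M^*/x)$. By \eqref{mom}, it remains to prove
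\begin{equation}\label{need}
\sum_rB\,E\chi\big(G^*/(Nr)\big)<\infty,\qquad\chi(y)=y^4\wedge\sqrt y .
\end{equation}

For independent $X_i\ge0$ we have
\begin{equation}\label{pos}
E\chi\Big(\sum X_i\Big)\ll\sum E\chi(X_i)+\chi\Big(\sum EX_i\Big);
\end{equation}
much more general bounds of this type are in \cite{KN}. Indeed, the parts $X_i1_{\{X_i>1\}}$ are handled by subadditivity of the square root. For the remaining parts, use Rosenthal's inequality if their total mean is at most $1$, and Jensen's inequality otherwise.

The weights in $G^*/(Nr)$ have row and column sums $O(1/N)$, and total $O(1/B)$. Applying \eqref{pos} first in $U^1$ and then in $U^2$ gives
\[
B\,E\chi\Big(\frac{G^*}{Nr}\Big)\ll N\sum_{h\le N}E\chi\Big(\frac{U^1_0U^2_0}{hNr}\Big)+NE\chi\Big(\frac{U^1_0}N\Big)+NE\chi\Big(\frac{U_0^2}N\Big)+B^{-3}.
\]
The last three terms are summable in $r$, since $\sum_r2^r\chi(y2^{-r})\ll y$ and $B^{-3}\le r^{-3/2}$. In the first, group the $h\in[2^j,2^{j+1})$ and put $n=r+j\in[r,2r]$. Each $n$ arises at most $n$ times, so
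\[
\sum_rN\sum_{h\le N}\chi\Big(\frac y{hNr}\Big)\ll\sum_{n\ge1}n2^n\chi\Big(\frac y{n2^n}\Big)\ll y .
\]
As $EU^1_0U^2_0=1$, this proves \eqref{need}, and hence \eqref{crit}.

\step{5}{The case $H=\frac12$: the constant.}
Suppose the coefficients have profiles. By \eqref{crit} and continuity of $\mathcal V$ in the covariances, we may assume that the innovations are bounded. Dominated convergence gives $|h|^{1/2}\rho(h)\to\rho_\pm$ as $h\to\pm\infty$. Consider the martingale
\[
\mathcal M_n=\sum_{1\le l\ne m\le n}\rho(m-l)\xi_l\bar\xi_m .
\]
Its increments are $O(\sqrt n)$, and $E\mathcal M_n^2=(\lambda^2+o(1))n\log n$ with $\lambda$ as in (b).

Its predictable variation $V_n$ is a sum of three quadratic forms in the innovations. Their entries, for $1\le l,m\le n$, are
\[
\ll\sum_{k\le n}\br{k-l}^{-1/2}\br{k-m}^{-1/2}\ll\log(2n/\br{l-m}).
\]
So $\Var V_n\ll n^2$. Chebyshev's inequality along geometric subsequences, and monotonicity, give $V_n/(n\log n)\to\lambda^2$ a.s.

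Stout's martingale version of Kolmogorov's law \cite{St2} states that $\limsup\mathcal M_n/(2V_n\LL V_n)^{1/2}=1$, provided $V_n\to\infty$ and the increments have predictable bounds that are $o((V_n/\LL V_n)^{1/2})$. For $\lambda>0$ it gives $\limsup\mathcal M_n/\phi(n)=\lambda$. For $\lambda=0$, use Freedman's inequality \cite{Fr},
\[
P\big(\max_{n\le N}|\mathcal M_n|>x,\ V_N\le y\big)\le2\exp\big(-x^2/(2y+Cx\sqrt N)\big),
\]
with $x=\epsilon\sqrt{Nr\log r}$ and $y=\epsilon^2Nr/10$. It gives $\mathcal M_n=o(\phi(n))$.

Finally let $R_n=Q_n-\mathcal M_n$. Its kernel has squared $\ell^2$ norm $O(n)$. For lags $|h|\le n$ this follows from \eqref{E} and $|h|\rho(h)^2\ll1$. For longer lags it follows from \eqref{K} and $\sum J_n^2\ll n$. Thus $ER_n^6\ll n^3$ by \eqref{mom}.

Cut $(N,2N]$ into at most $r$ intervals of length $O(N/r)$. On each of them, the increments of $Q_n$ and of $\mathcal M_n$ have majorant kernels of squared norm $O(N)$. So \eqref{mom} gives $E\max_{N<n\le2N}R_n^6\ll rN^3$. Since $\sum_rrN^3/(Nr)^3<\infty$, we get $R_n=o(\sqrt{n\log n})$ a.s. Hence $\limsup Q_n/\phi(n)=\lambda$.

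\step{6}{Adding the diagonal.}
The event $\{S_n=O(\phi(n))\}$ is shift invariant, so it has probability $0$ or $1$. By \eqref{split} and the above, it coincides a.s.\ with $\{\Lambda_n=O(\phi(n))\}$. Lemma \ref{L5} then shows that (M1) is necessary.

Assume (M1). By Lemma \ref{L4}, $\Lambda_n=o(\phi(n))$ if $H>\frac12$, and $\Lambda_n=\rho(0)Z_n+o(\phi(n))$ if $H\le\frac12$. It remains to quote two results for i.i.d.\ centered variables.
\begin{itemize}
\item $Z_n=O(\sqrt{n\LL n})$ a.s.\ if and only if $E\zeta_0^2<\infty$ (Hartman--Wintner, and the converse \cite{Str2}).
\item If $\sum_nP(|\zeta_0|>\sqrt{n\log n\LL n})<\infty$, then a.s.
\[
\limsup_{n\to\infty}\frac{Z_n^2}{n\log n\LL n}=\limsup_{t\to\infty}\frac{v(t)}{\log t}\in[0,\infty].
\]
This is Theorem 1 of Einmahl and Li \cite{EL}, for the normalization $\sqrt{n\log n\LL n}$.
\end{itemize}
So, given (M1), condition (M2) is necessary and sufficient. The constants (a), (b) and (c) come from Proposition \ref{P2}, Step 5 and Step 2, respectively. \qed

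\subsection{Proofs of Theorems \ref{T4} and \ref{T5}}

\step{1}{Expansion into forms.}
We recall the Appell (Wick) expansion \cite{AT,GS}. Work with commuting symbols $t_i$ satisfying $t_i^2=0$, and define $\eta^B_l$ by
\[
\frac{\prod_i(1+t_i\xi^i_l)}{E\prod_i(1+t_i\xi^i_l)}=1+\sum_{B\ne\emptyset}\eta^B_l\prod_{i\in B}t_i .
\]
Each $\eta^B_l$ is centered and is a linear combination of products of the $\xi_l^i$ over subsets of $B$. Also $\eta_l^{\{i\}}=\xi_l^i$. Put $b^B_l=\prod_{i\in B}c^i_l$. For a partition $\pi$ of a set $I$, let $Y^\pi_k$ be the summand of the form built from the pairs $(b^B,\eta^B)$, $B\in\pi$.

For finitely supported coefficients,
\[
\prod_i(1+t_ix_k^i)=\prod_l\prod_i(1+t_ic^i_{k-l}\xi^i_l).
\]
Divide by the expectation, which factors over $l$, and compare coefficients. This gives
\begin{equation}\label{wick}
\prod_ix^i_k-m_{[s]}=\sum_{I\ne\emptyset}m_{[s]\setminus I}\sum_{\pi\text{ partition of }I}Y_k^\pi .
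\end{equation}
For general coefficients, truncate. The products converge in probability and the $Y_k^\pi$ converge in $L^1$. By induction on $s$, the constants converge too. Hence the products converge in $L^1$, and \eqref{wick} persists.

\step{2}{Theorem \ref{T4}.}
Give a block $B$ with $|B|\ge2$ the moment exponent $p$. Its decay exponent $\sum_{i\in B}\sigma_i$ exceeds $1$, so $\delta_B>1-1/p$. Any partition containing such a block therefore has $H<1/p$. The partitions into singletons that occur in \eqref{wick} have $H<1/p$ by hypothesis. Apply Proposition \ref{P1}(a).

\step{3}{Theorem \ref{T5}.}
Under the moment condition of either part, \eqref{wick} gives
\[
\Pi(x_k)-E\Pi(x_0)=\sum_{j=m}^s\frac{E\Pi^{(j)}(x_0)}{j!}\sum_{\pi\text{ partition of }[j]}Y_k^\pi .
\]
Sufficiency in (a) follows as in Step 2.

For (b), put $\phi(n)=n^{H_m}(\LL n)^{m/2}$. The moment condition is equivalent to $\sum_nP(|\xi_0|^s>\phi(n))<\infty$. The partition of $[m]$ into singletons gives the stated constant, by Proposition \ref{P2} applied to the form and to its negative. This constant is positive: take $w$ to be the indicator of $[-2,-1]$ if $\kappa_+\ne0$, and of $[2,3]$ otherwise.

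If $s\ge2$, the partition of $[s]$ into one block contributes $o(\phi(n))$, by Lemma \ref{L4}(i). In every other partition all innovations lie in $L^{1/H_m}$, and the exponent of the form is below $H_m$. These contribute $o(n^{H_m})$, by Proposition \ref{P1}(a) with $p=1/H_m$.

Conversely, $S_n^\Pi=O(\phi(n))$ has probability $0$ or $1$, and it forces $x_n=O(\phi(n)^{1/s})$. Lemma \ref{L5} then gives the moment condition in (b). The same argument with $\phi(n)=n^{1/p}$ gives the moment condition in (a). Finally, if $H_m\ge1/p$, then (b) shows that $n^{-1/p}S_n^\Pi$ does not tend to zero. \qed

\begin{thebibliography}{99}
\bibitem{AT} F. Avram and M. S. Taqqu. Noncentral limit theorems and Appell polynomials. \emph{Ann. Probab.} 15 (1987), 767--775.
\bibitem{APP} E. Azmoodeh, G. Peccati and G. Poly. The law of iterated logarithm for subordinated Gaussian sequences: uniform Wasserstein bounds. \emph{ALEA} 13 (2016), 659--686.
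\bibitem{CGZ} J. Cuzick, E. Gin\'e and J. Zinn. Laws of large numbers for quadratic forms, maxima of products and truncated sums of i.i.d.\ random variables. \emph{Ann. Probab.} 23 (1995), 292--333.
\bibitem{dG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{EL} U. Einmahl and D. Li. Some results on two-sided LIL behavior. \emph{Ann. Probab.} 33 (2005), 1601--1624.
\bibitem{Fr} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{FN} D. Kh. Fuk and S. V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16 (1971), 643--660.
\bibitem{GS} L. Giraitis and D. Surgailis. Multivariate Appell polynomials and the central limit theorem. In \emph{Dependence in Probability and Statistics}, Birkh\"auser, 1986, 21--71.
\bibitem{GKM} D. Grahovac, P. Kevei and D. Mihal\v ci\'c. Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes. arXiv:2601.14748 (2026).
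\bibitem{Hey} C. C. Heyde. An iterated logarithm result for autocorrelations of a stationary linear process. \emph{Ann. Probab.} 2 (1974), 328--332.
\bibitem{HK} L. Horv\'ath and P. Kokoszka. Sample autocovariances of long-memory time series. \emph{Bernoulli} 14 (2008), 405--418.
\bibitem{KN} M. J. Klass and K. Nowicki. Order of magnitude bounds for expectations of $\Delta_2$-functions of nonnegative random bilinear forms and generalized $U$-statistics. \emph{Ann. Probab.} 25 (1997), 1471--1501.
\bibitem{KP} M. A. Kouritzin and S. Paul. On almost sure limit theorems for heavy-tailed products of long-range dependent linear processes. \emph{Stochastic Process. Appl.} 152 (2022), 208--232. arXiv:2007.06083.
\bibitem{KS} M. A. Kouritzin and S. Sadeghi. Marcinkiewicz law of large numbers for outer products of heavy-tailed, long-range dependent data. \emph{Adv. in Appl. Probab.} 48 (2016), 349--368. arXiv:1501.02415.
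\bibitem{LW} T. L. Lai and C. Z. Wei. A law of the iterated logarithm for double arrays of independent random variables with applications to regression and time series models. \emph{Ann. Probab.} 10 (1982), 320--335.
\bibitem{LS} S. Louhichi and P. Soulier. Marcinkiewicz--Zygmund strong laws for infinite variance time series. \emph{Stat. Inference Stoch. Process.} 3 (2000), 31--40.
\bibitem{Mol} E. Moldavskaya. Law of the iterated logarithm for weighted sums of functionals of long-memory Gaussian sequences. arXiv:2606.21006 (2026).
\bibitem{MO} T. Mori and H. Oodaira. The functional iterated logarithm law for stochastic processes represented by multiple Wiener integrals. \emph{Probab. Theory Related Fields} 76 (1987), 299--310.
\bibitem{Mor} F. M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 299--314.
\bibitem{Ph} W. Philipp. Almost sure invariance principles for sums of $B$-valued random variables. In \emph{Probability in Banach Spaces II}, Lecture Notes in Math. 709, Springer, 1979, 171--193.
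\bibitem{St1} W. F. Stout. The Hartman--Wintner law of the iterated logarithm for martingales. \emph{Ann. Math. Statist.} 41 (1970), 2158--2160.
\bibitem{St2} W. F. Stout. A martingale analogue of Kolmogorov's law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 15 (1970), 279--290.
\bibitem{Str} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.
\bibitem{Str2} V. Strassen. A converse to the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 4 (1966), 265--268.
\bibitem{V} M. Vai\v ciulis. Convergence of sums of Appell polynomials with infinite variance. \emph{Lithuanian Math. J.} 43 (2003), 67--82.
\end{thebibliography}

\end{document}
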